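\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Claim}[Thm]{Claim}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{{\cal D}}
\newcommand{\lin}{{\cal L}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\tp}{\tilde{p}}
\newcommand{\ts}{\tilde{\sigma}}

\begin{document}
\begin{center}
{\Large\bf The number of positive solutions of a harvested logistic equation on convex planar domains, for every linear growth rate}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}
We prove that the Dirichlet problem for the logistic equation with constant yield harvesting, $-\Delta u=au-f(u)-c$, has at most two positive solutions on any planar domain with positively curved boundary and one axis of symmetry. The growth rate $a$ and the harvesting level $c>0$ are arbitrary. We also prove that positive solutions have Morse index at most one, however many eigenvalues of the Laplacian lie below $a$. Without symmetry, both conclusions hold for the positive solutions with one critical point. These include the strictly positive branch that issues from the unharvested state.

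\section{Introduction}

The steady states of a population that diffuses, grows logistically and is harvested at a constant yield satisfy
\begin{equation}\label{a}
-\Delta u=au-f(u)-c\quad{\rm in}\ \Omega,\qquad u=0\quad{\rm on}\ \partial\Omega.
\end{equation}
The solutions that represent populations are the positive ones, and the basic question is how many there are. The right hand side is negative at $u=0$, so the problem is semipositone (see the survey \cite{CMS}). Positivity can be lost along a branch, and the normal derivative of a positive solution can vanish.

Let $\lambda_1<\lambda_2$ be the two lowest Dirichlet eigenvalues of $\Omega$. Oruganti, Shi and Shivaji \cite{OSS} took $f(u)=u^2$ and a harvesting term $ch(x)$, and counted the solutions for $a$ slightly above $\lambda_1$. Gir\~ao \cite{G} described the solutions of any sign, for a class of convex $f$, up to $a=\lambda_2+\delta$; see also \cite{Ko}. Below $\lambda_2$ there are at most two, because $f'\geq0$ makes the second eigenvalue of the linearized problem positive. Just above $\lambda_2$ this breaks down. Under a nondegeneracy hypothesis, Gir\~ao found at least four solutions for small $c$, one of them with Morse index two. For larger $a$, the counts of positive solutions known to us concern intervals and balls, where (\ref{a}) is an ordinary differential equation \cite{CGS,OS}, or asymptotic ranges of the parameters \cite{DS}.

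We show that, on a large class of planar domains, the bound of two on the number of positive solutions holds for every $a$. Our hypotheses are the following.
\begin{enumerate}
\item[{\bf (i)}] $f\in C^2([0,\infty[)\cap C^\infty(]0,\infty[)$ and $f(0)=f'(0)=0$.
\item[{\bf (ii)}] $f''>0$ and $f'''\geq0$ on $]0,\infty[$.
\item[{\bf (a)}] $\Omega\subset\R^2$ is bounded and convex, with smooth boundary of positive curvature.
\item[{\bf (b)}] $\Omega$ is symmetric about a line.
\end{enumerate}
Every power $f(u)=u^q$ with $q\geq2$ is allowed. We write $\mu_1(u)<\mu_2(u)\leq\ldots$ for the Dirichlet eigenvalues of $-\Delta-a+f'(u)$. A solution is stable if $\mu_1(u)>0$, and its Morse index is the number of negative $\mu_j(u)$. Our main result is

\begin{Thm}\label{main}
Suppose {\rm\bf (i)}, {\rm\bf (ii)}, {\rm\bf (a)} and {\rm\bf (b)} hold. Fix any $a>\lambda_1$. For every $c>0$, problem {\rm(\ref{a})} has at most two positive solutions. Moreover, there is $c_+>0$ with the following properties.
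\begin{itemize}
\item For $c>c_+$ there is no positive solution.
\item For $0<c<c_+$ there is exactly one stable positive solution $u^*(c)$. It decreases with $c$.
\item If for such a $c$ there is another positive solution $u^\sharp(c)$, then $u^\sharp(c)<u^*(c)$ and $u^\sharp(c)$ has Morse index one. It is nondegenerate unless its gradient vanishes on all of $\partial\Omega$.
\item If $a>\lambda_2$ and $c$ is small, then $u^*(c)$ is the only positive solution.
\end{itemize}
\end{Thm}

\begin{Rmk}
The bound is attained, for instance for $a$ near $\lambda_1$ {\rm\cite{OSS,G}}. By Serrin's theorem {\rm\cite{S}}, the exception in the third item can occur only on a disc.
\end{Rmk}

Theorem~\ref{main} comes from two results that require no symmetry. We call a positive solution {\em unimodal} if it has exactly one critical point in $\Omega$. For the linearized problem we prove

\begin{Thm}\label{index}
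Suppose {\rm\bf (i)}, {\rm\bf (ii)} and {\rm\bf (a)} hold, and $c>0$. Every unimodal solution of {\rm(\ref{a})} satisfies $\mu_2(u)\geq0$, with equality only if $\nabla u=0$ on all of $\partial\Omega$.
\end{Thm}

For pairs of solutions we prove

\begin{Thm}\label{order}
Suppose {\rm\bf (i)}, {\rm\bf (ii)} and {\rm\bf (a)} hold, and $c>0$. Then {\rm(\ref{a})} has at most two unimodal solutions. If it has two, they are ordered, the larger is stable and the smaller has Morse index one.
\end{Thm}

Recall that for $c=0$ and $a>\lambda_1$ there is a unique positive solution $u_\dagger$, which is stable and has negative exterior normal derivative. Consider the solutions $(c,u)\in[0,\infty[\,\times C^2(\bar\Omega)$ with $u$ positive and with negative normal derivative. Let ${\cal C}$ be the connected component of $(0,u_\dagger)$ in this set.

\begin{Prop}\label{uni}
Suppose {\rm\bf (i)}, {\rm\bf (ii)} and {\rm\bf (a)} hold. Every solution on ${\cal C}$ is unimodal. If {\rm\bf (b)} also holds, every positive solution with $c>0$ is unimodal.
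\end{Prop}

Thus, with or without symmetry, ${\cal C}$ passes at most twice over each value of $c$, and $\mu_2>0$ along it. Hypothesis {\bf (b)} is used only in the second assertion of Proposition~\ref{uni}. When it fails, we do not exclude further positive solutions with several critical points.

We have not found Theorems~\ref{main}, \ref{index} and \ref{order} in the literature. The closest results concern the Lane--Emden equation on convex planar domains. Lin \cite{L} proved uniqueness of least energy solutions, and uniqueness of all positive solutions was obtained recently in \cite{CLPZZ} and \cite{BCDT}. That equation is scale invariant and preserves positivity, and (\ref{a}) has neither property. Counting sign changes of a normal derivative, as we do in Section~\ref{sorder}, is an idea of Lin. A convex body built from the boundary data of a solution also appears in \cite{BCDT}. Uniqueness of the critical point of stable solutions goes back to \cite{CC}, and log-concavity in related problems is studied in \cite{HN}.

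Our method is a hodograph transformation in the manner of Chaplygin. The new coordinates are the direction of $\nabla u$ and the classical $P$-function \cite{Sp}. From the Airy potential of the stress tensor we obtain a family of convex curves, whose support function solves an elliptic equation. Although (\ref{a}) has no scaling, dilations turn this support function into supersolutions, and we sweep with them. Minkowski's quadratic inequality, in an analytic form, then gives Theorem~\ref{index}. Since positivity may be lost along a branch, we prove Theorem~\ref{order} without continuation, using a quantity that is monotone along the curves where one solution is tangent to translates of the other.

Section~\ref{sone} contains inequalities for one dimensional solutions. Section~\ref{shod} introduces the hodograph and Section~\ref{scomp} the comparison argument. Theorem~\ref{index} is proved in Section~\ref{sindex} and Theorem~\ref{order} in Section~\ref{sorder}. Proposition~\ref{uni} and Theorem~\ref{main} are proved in Section~\ref{slast}.

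We use unique continuation freely, together with the following fact \cite{HW}. Let $v\not\equiv0$ solve a linear elliptic equation with smooth coefficients on a connected planar open set. At each zero, after a linear change of variables, the leading term of $v$ is a harmonic polynomial of some degree $k\geq1$. Nearby, the zero set consists of $2k$ arcs of class $C^1$ leaving the point. They separate sectors of alternating sign, and $\nabla v\neq0$ on them away from the point.

\section{One dimensional solutions}\label{sone}

From now on we assume {\bf (i)}, {\bf (ii)} and {\bf (a)}. Fix $a$ and $c>0$ for which (\ref{a}) has a positive solution $u$, and let $g(t)=at-f(t)-c$. By the strong maximum principle, $g(\max u)>0$. So the strictly concave function $g$ has two zeros, with $0<\alpha<\max u<\beta$. Put
$$
G(t)=\int_\alpha^tg,\qquad p_0=G(0)>0,\qquad p_\infty=G(\beta).
$$
For $p\in[p_0,p_\infty[$, let $M(p)\in\,]\alpha,\beta[$ solve $G(M(p))=p$. For $0\leq t\leq M(p)$, let $r(t,p)=\sqrt{2(p-G(t))}$ and
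$$
S(t,p)=\int_t^{M(p)}r(s,p)\,ds,\qquad T=S_p=\int_t^{M(p)}\frac{ds}{r(s,p)},\qquad\Lambda=pT-S.
$$
Then $T$ is the time map of $-u''=g(u)$ at energy $p$, and
\begin{equation}\label{der}
S_t=-r,\qquad T_t=-r^{-1},\qquad T_{pt}=r^{-3},\qquad\Lambda_p=pT_p.
\end{equation}
We write $T(0,p)=T^-(p)+T^+(p)$, where $T^+(p)=T(\alpha,p)$. The function $T^-(p)=\int_0^\alpha ds/r$ is defined, positive and decreasing for all $p\geq p_0$.

\begin{Lem}[Inequalities for the time map]\label{time}
For $p_0<p<p_\infty$ and $0\leq t<M(p)$,
$$
D:=\Lambda+r^4\Lambda_{pp}>0,\qquad\Lambda_{pp}(0,p)>0,\qquad(T^+)'(p)>0.
$$
Also $\Lambda_p(t,p)\to+\infty$ as $t\nearrow M(p)$, and $S(0,p_0)\geq2p_0T^-(p_0)$.
\end{Lem}
\begin{proof}
Since $g'(\alpha)>0$, the function $y={\rm sign}(t-\alpha)\sqrt{2G(t)}$ is a coordinate on $[0,\beta[$. Let $m(y)=dt/dy=y/g>0$, and define
$$
K=g^2-2Gg',\qquad N=-2Ggg''-3Kg'.
$$
Differentiation gives $m'(y)=K/g^3$, $m''(y)=mN/g^4$ and
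$$
\frac{dK}{dt}=-2Gg'',\qquad\frac{dN}{dt}=-5Kg''-2Ggg'''.
$$
Both $K$ and $N$ vanish at $\alpha$. By {\bf (ii)}, $K$ has the sign of $g$, and therefore so does $dN/dt$. Hence $m''\geq0$, which is Chicone's condition \cite{Ch}, and $m'>0$.

Let $E=\sqrt{2p}$ and $\varrho(s)=\sqrt{2p-s^2}$, so that $r=\varrho(y)$. We have $p/\varrho-\varrho=-\frac12(s\varrho)'$ and $s\varrho=-\frac13(\varrho^3)'$. Two integrations by parts give
$$
\Lambda=\frac12\,y\,m(y)\,r+\frac16\,m'(y)\,r^3+\frac16\int_y^Em''\varrho^3\,ds.
$$
Consequently $\Lambda_p\geq y\,m(y)/(2r)$, and
$$
\Lambda_{pp}=-\frac{y\,m(y)}{2r^3}+\frac{m'(y)}{2r}+\frac12\int_y^E\frac{m''}{\varrho}\,ds.
$$
The first terms cancel in $D$, and $y<0$ when $t=0$. This proves the assertions on $\Lambda$. The substitution $s=E\cos\varphi$ gives $T^+=\int_0^{\pi/2}m(E\cos\varphi)\,d\varphi$, so $(T^+)'>0$. At $p=p_0$ it gives $T^-(p_0)\leq\frac\pi2m(0)$ and, as $m$ is convex,
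$$
S(0,p_0)=2p_0\int_0^\pi m(E\cos\varphi)\sin^2\varphi\,d\varphi\geq\pi p_0m(0).
$$
\end{proof}

\begin{Lem}[Effect of a dilation]\label{dil}
Let $p_0<p'<p<p_\infty$, $0\leq t<M(p)$ and $0\leq t'<M(p')$. If $\Lambda_p(t',p')\geq\Lambda_p(t,p)$, then $t'>0$ and $S(t',p')/p'<S(t,p)/p$.
\end{Lem}
\begin{proof}
By (\ref{der}) and Lemma~\ref{time}, for each $q\in[p',p]$ there is a unique $t(q)$ with $\Lambda_p(t(q),q)=\Lambda_p(t,p)$. It is positive for $q<p$, and $dt/dq=-r^3\Lambda_{pp}/q$. So
$$
\frac{d}{dq}\,\frac{S(t(q),q)}{q}=\frac{D}{q^2}>0.
$$
Finally, $t'\geq t(p')$ and $S$ decreases in $t$.
\end{proof}

\section{The hodograph of a unimodal solution}\label{shod}

For $\theta\in\T=\R/2\pi\mathbb{Z}$, let $n=(\cos\theta,\sin\theta)$ and $\tau=Jn$, where $J$ is the rotation by $\pi/2$. Let $\gamma(\theta)$ be the point of $\partial\Omega$ with exterior normal $n$. Then $\gamma'=R\tau$, where $R>0$ is the radius of curvature.

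Let $u$ be any positive solution. It belongs to $C^3(\bar\Omega)\cap C^\infty(\Omega)$. Put
$$
\rho=|\nabla u|,\qquad P=\textstyle\frac12\rho^2+G(u),\qquad\rho_b=\rho\circ\gamma,\qquad P_b=p_0+\frac12\rho_b^2.
$$
Where $\rho\neq0$ we define $\theta(x)$ by $\nabla u=-\rho\,n(\theta)$.

The function $\theta$ is defined near $\partial\Omega$ and extends continuously to $\partial\Omega$ as the inverse of $\gamma$. This needs checking only at a zero of $\rho_b$. There $\rho_b$ has a minimum, so $D^2u=c\,n\otimes n$. Hence, as $\vartheta$ tends to that zero and $d\searrow0$,
$$
\nabla u\bigl(\gamma(\vartheta)-d\,n(\vartheta)\bigr)=-(\rho_b(\vartheta)+cd)\,n(\vartheta)+o(d),
$$
which proves the assertion.

The symmetry of $D^2u$ reads $\partial_\tau\rho=\rho\,\partial_n\theta$, and (\ref{a}) reads $\partial_n\rho+\rho\,\partial_\tau\theta=g(u)$. Together they say
\begin{equation}\label{cr}
\nabla P=\rho^2J\nabla\theta.
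\end{equation}
By (\ref{a}), the rows of $PI-\nabla u\otimes\nabla u$ are curl free. So there is $W:\bar\Omega\to\R^2$ with
\begin{equation}\label{W}
dW=P\,dx-\nabla u\,du=P\,dx+\rho\,n\,du.
\end{equation}
Where $\theta$ is defined and $u<M(p)$, we set
$$
Z=W-px+S(u,p)\,n.
$$
By (\ref{der}) and (\ref{W}), if $(x,p)$ varies with $P(x)=p$, then
\begin{equation}\label{dZ}
dZ=(Tn-x)\,dp+S\,\tau\,d\theta.
\end{equation}
If instead $x$ varies on $\partial\Omega$, then
\begin{equation}\label{dZb}
dZ=(Tn-x)\,dp+\bigl(S+(P_b-p)R\bigr)\tau\,d\theta.
\end{equation}

In the rest of this section $u$ is unimodal, $x_0$ is its maximum point and $p_1=P(x_0)<p_\infty$.

\begin{Lem}[Hodograph coordinates]\label{hod}
We have $P_b<p_1$, and $H=(\theta,P)$ is a diffeomorphism of $\Omega\setminus\{x_0\}$ onto
$$
\D=\{(\theta,p):P_b(\theta)<p<p_1\}.
$$
\end{Lem}
\begin{proof}
By (\ref{cr}), $P$ is a nonconstant solution of ${\rm div}(\rho^{-2}\nabla P)=0$. Again by (\ref{cr}), in a complex coordinate $z$ centered at $x\neq x_0$, the function $\rho(x)^2\theta+iP$ equals a constant plus $Cz^k+O(|z|^{k+1})$, with $C\neq0$ and $k\geq1$. So $H$ is open and has local degree $k$, and $k=1$ exactly at regular points.

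The angle $\theta$ winds once along $\partial\Omega$, hence also along small circles around $x_0$. On these circles $P$ is close to $p_1$. Therefore, if $p\notin\{P_b(\theta),p_1\}$, the sum of the local degrees over the preimages of $(\theta,p)$ is
$$
{\bf 1}_{p>P_b(\theta)}-{\bf 1}_{p>p_1}.
$$
This number cannot be negative, so $P_b\leq p_1$. The image of $H$ is open and lies in $\{P_b\leq p\leq p_1\}$, so it lies in $\D$. Each point of $\D$ has one preimage, which is regular. In particular $p_0<p_1$. Finally, $\partial_nP=-\rho_b^2/R<0$ at boundary points with $\rho_b>0$, so $P_b<p_1$.
\end{proof}

On the cylinder $\T\times[p_0,p_1]$ we define
$$
X=H^{-1}\ \ {\rm in}\ \D,\qquad X=\gamma(\theta)\ \ {\rm for}\ p\leq P_b(\theta),\qquad X=x_0\ \ {\rm for}\ p=p_1,
$$
and $U=u\circ X$. These maps are continuous, by Lemma~\ref{hod} and compactness. They are locally Lipschitz for $p_0<p<p_1$, because the Jacobian $\rho^2|\nabla\theta|^2$ of $H$ does not vanish at boundary points with $\rho_b>0$.

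In $\D$ we have $\rho=r(U,p)$ and $n\cdot dX=-dU/\rho$, and (\ref{cr}) gives $X_p=\rho^{-2}JX_\theta$. Thus
\begin{equation}\label{dX}
dX=-\rho^{-1}n\,dU+\bigl(\rho\,U_p\,d\theta-\rho^{-3}U_\theta\,dp\bigr)\tau.
\end{equation}
Since this form is closed,
\begin{equation}\label{eqU}
(\rho^{-3}U_\theta)_\theta+(\rho\,U_p)_p+\rho^{-1}U_p=0\quad{\rm in}\ \D.
\end{equation}

We now evaluate $Z$ at $x=X(\theta,p)$, and $S$, $T$ and $\Lambda$ at $(U,p)$. The central object of the paper is the function
$$
\sigma=n\cdot Z=n\cdot\bigl(W(X)-pX\bigr)+S.
$$
By (\ref{dZ}) and (\ref{dZb}), $\sigma_\theta=\tau\cdot Z$ and $\sigma_p=T-n\cdot X$. Differentiating again, $\sigma_{p\theta}=-\tau\cdot X$ and
\begin{equation}\label{sig}
\sigma_{pp}=T_p(U,p),\qquad\sigma_{\theta\theta}+\sigma=S(U,p)+(P_b-p)^+R.
\end{equation}
So $\sigma$ is locally $C^{2,1}$ in the open cylinder, and $\sigma$ and $\sigma_p$ are continuous on the closed one. The second formula in (\ref{sig}) also holds at $p=p_0$. It shows that $\sigma(\cdot,p)$ is the support function of a convex curve. At $p=p_1$, both $\sigma$ and $\sigma_p$ are linear functions of $n$.

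\section{Comparison of hodographs}\label{scomp}

Let $\lin$ be the space of functions $\ell=(A+pB)\cdot n(\theta)$, with $A,B\in\R^2$. They satisfy $\ell_{pp}=\ell_{\theta\theta}+\ell=0$. They are odd in $n$, so a subset of $\lin$ that is bounded above on a cylinder is bounded. For a function $b$ on $\T$, we write $b\succeq0$ if $b\geq A\cdot n$ for some $A$, and $b\succ0$ if $b>A\cdot n$ for some $A$.

\begin{Lem}[Two sign changes]\label{two}
Let $b\in C^2(\T)$ and let $I$ be an open arc of length at most $\pi$, possibly empty. If $b''+b\leq0$ on $I$ and $b''+b\geq0$ elsewhere, then $b\succeq0$.
\end{Lem}
\begin{proof}
Let $I=\,]-\theta_0,\theta_0[$. If $\theta_0=\pi/2$, the identity $\int(b''+b)\cos\theta=0$ forces $b''+b=0$. Otherwise subtract $A\cdot n$ so that $b(\pi)=b'(\pi)=0$. Then
$$
b(\theta)=\int_\theta^\pi\sin(s-\theta)\,(b''+b)(s)\,ds\geq0\quad{\rm on}\ [\theta_0,\pi],
$$
and likewise on $[-\pi,-\theta_0]$. On $I$ we have $\bigl(\cos^2\theta\,(b/\cos\theta)'\bigr)'\leq0$, so $b\geq0$ there too.
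\end{proof}

Let $u$ be unimodal and $\kappa\geq1$. For $\kappa p_0\leq p\leq\kappa p_1$ we define the dilation
$$
\sigma^\kappa(\theta,p)=\kappa\,\sigma(\theta,p/\kappa).
$$
We extend it to $p_0\leq p\leq\kappa p_0$ by
$$
\sigma^\kappa(\theta,p)=\kappa\,\sigma(\theta,p_0)-(\kappa p_0-p)\,\sigma_p(\theta,p_0)-\int_p^{\kappa p_0}\bigl(T^-(q)-T^-(\kappa p_0)\bigr)dq.
$$
Then $\sigma^\kappa$ is $C^1$ in $p$, and $\sigma^\kappa_{pp}=(T^-)'<0$ for $p_0<p<\kappa p_0$.

\begin{Lem}[Boundary values of the dilations]\label{bottom}
There is $A_*\in\R^2$ such that, for all $\kappa>1$,
\begin{equation}\label{bot}
\sigma^\kappa(\cdot,p_0)>\sigma(\cdot,p_0)+(\kappa-1)A_*\cdot n.
\end{equation}
Moreover, $\sigma^\kappa(\cdot,p)\succ0$ for $\kappa\geq1$ and $p_0\leq p<\kappa p_1$.
\end{Lem}
\begin{proof}
By (\ref{sig}) and Lemma~\ref{two}, $\sigma(\cdot,p)\succ0$ for $p<p_1$, and $\sigma(\cdot,p_0)\geq S(0,p_0)+A\cdot n$ for some $A$. Since $P\leq p_1$, the function $x\mapsto T(u(x),p_1)$ has gradient of length at most one. Hence
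$$
n\cdot(\gamma-x_0)\geq{\rm dist}(x_0,\partial\Omega)\geq T(0,p_1)>T^+(p_0),
$$
and so $-\sigma_p(\cdot,p_0)>x_0\cdot n-T^-(p_0)$. The last inequality of Lemma~\ref{time} now gives, at $p=p_0$,
$$
\frac{\sigma^\kappa-\sigma}{\kappa-1}\geq\sigma-p_0\sigma_p-p_0T^-(p_0)>(A+p_0x_0)\cdot n.
$$
This is (\ref{bot}). We conclude that $\sigma^\kappa(\cdot,p)\succ0$ for $p=p_0$ and for $\kappa p_0\leq p<\kappa p_1$. Concavity in $p$ covers the remaining values.
\end{proof}

Let $\tu$ be a second unimodal solution, possibly equal to $u$. We mark the objects attached to $\tu$ with a tilde, and put $\delta=\sigma-\ts$.

\begin{Prop}[Sweeping by dilations]\label{sweep}
Suppose $\delta(\cdot,p_0)\succeq0$. Then either $u=\tu$ or $p_1>\tp_1$. Moreover, on $\T\times[p_0,\tp_1]$:
\begin{enumerate}
\item[{\rm (1)}] For each $\kappa>1$ there is $\ell\in\lin$ with $\ell<\sigma^\kappa-\ts$.
\item[{\rm (2)}] If $\ell\in\lin$ satisfies $\ell\leq\delta$ at $p=p_0$ and $\ell<\delta$ at $p=\tp_1$, then $\ell\leq\delta$.
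\end{enumerate}
\end{Prop}
\begin{proof}
Let $\kappa_*=\max\{1,\tp_1/p_1\}$. For $\kappa\geq\kappa_*$, the function $w^\kappa=\sigma^\kappa-\ts$ is defined on $\T\times[p_0,\tp_1]$ and depends continuously on $\kappa$.

\begin{Claim}\label{touch}
Let $\kappa\geq\kappa_*$, $\kappa>1$ and $\ell\in\lin$. Then $w^\kappa-\ell$ has no interior local minimum with value zero.
\end{Claim}
\begin{proof}[Proof of {\rm Claim~\ref{touch}}]
We have $\ts_{pp}\geq T_p(0,p)>(T^-)'(p)$. So $w^\kappa$ is strictly concave in $p$ for $p\leq\kappa p_0$. As it is $C^1$ in $p$, a minimum can occur only where $p'=p/\kappa>p_0$. There $w^\kappa_{pp}\geq0$, which by (\ref{der}) and (\ref{sig}) means
$$
\Lambda_p(t',p')\geq\Lambda_p(t,p),\qquad{\rm where}\ t'=U(\theta,p'),\ \ t=\tilde U(\theta,p).
$$
By Lemma~\ref{dil}, $(\theta,p')\in\D$ and
$$
w^\kappa_{\theta\theta}+w^\kappa\leq\kappa S(t',p')-S(t,p)<0.
$$
This is impossible at a minimum of $w^\kappa-\ell$ with value zero.
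\end{proof}

Call $(\kappa,\ell)$ admissible if $\kappa>\kappa_*$ and $\ell<w^\kappa$ on both boundary circles. For each $\kappa>\kappa_*$, the admissible $\ell$ form a convex set. It is nonempty by Lemma~\ref{bottom}, because $\ts(\cdot,\tp_1)$ is linear in $n$. So the admissible pairs form an open connected set. Those for which $\ell<w^\kappa$ on the whole cylinder form an open subset, which is relatively closed by Claim~\ref{touch}. This subset is nonempty, since $w^\kappa$ is concave in $p$ when $\kappa p_0\geq\tp_1$. Hence
\begin{equation}\label{adm}
\ell<w^\kappa\quad{\rm for\ every\ admissible\ pair}.
\end{equation}

Suppose now that $p_1\leq\tp_1$, so that $\kappa_*p_1=\tp_1$. Letting $\kappa\searrow\kappa_*$, we find $\ell\in\lin$ with $w:=w^{\kappa_*}-\ell\geq0$. At $p=\tp_1$, both $w$ and $w_p$ are linear in $n$. As $w\geq0$, first $w$ and then $w_p$ must vanish there.

We show that $w$ cannot be positive on a strip $q\leq p<\tp_1$. Otherwise take $q$ close to $\tp_1$, and $\eps>0$ with $w(\cdot,q)>\eps(\tp_1-q)$. On the half strip $|\theta|<\pi/2$, the function
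$$
\frac{w}{\cos\theta}-\eps(\tp_1-p)
$$
takes negative values. A minimizing sequence stays away from $p=q$ and $p=\tp_1$, and hence from $\theta=\pm\pi/2$. So there is $\ell'\in\lin$, vanishing for $\theta=\pm\pi/2$, such that $w-\ell'$ is nonnegative on the half strip and has an interior zero. If $\kappa_*>1$, this contradicts Claim~\ref{touch}. If $\kappa_*=1$, then on the strip
\begin{equation}\label{sec}
w_{pp}=\int_{\tilde U}^Ur^{-3}\,dt,\qquad w_{\theta\theta}+w=-\int_{\tilde U}^Ur\,dt.
\end{equation}
Thus $w_{pp}+\mu(w_{\theta\theta}+w)=0$ with $\mu$ positive and continuous. The strong maximum principle gives $w=\ell'$ on the half strip, which contradicts $w>0$ on its edges.

If $\kappa_*>1$, Claim~\ref{touch} would make $w$ positive in the interior. So $\kappa_*=1$, and the strong maximum principle gives $w=0$ near $p=\tp_1$. There $U=\tilde U$ by (\ref{sec}), and $X-\tilde X$ is a constant $h$ by (\ref{dX}). By unique continuation, $u=\tu(\cdot-h)$ on $\Omega\cap(\Omega+h)$. Positivity forces $h=0$, so $u=\tu$.

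In all cases $\kappa_*=1$, so (\ref{adm}) gives (1). In the situation of (2), the pair $(\kappa,\ell+(\kappa-1)A_*\cdot n)$ is admissible for $\kappa$ close to $1$, by (\ref{bot}). We apply (\ref{adm}) and let $\kappa\searrow1$.
\end{proof}

\section{The second eigenvalue}\label{sindex}

The next lemma is an analytic form of Minkowski's quadratic inequality. A positive supersolution takes the place of the support function of a convex body.

\begin{Lem}[A Wirtinger inequality on a cylinder]\label{wirt}
Let $\Sigma=\T\times\,]q_0,q_1[$, and let $\omega$ be measurable and bounded between positive constants. Suppose $\chi\in W^{2,\infty}(\Sigma)$ satisfies $\inf\chi>0$ and $\omega\chi_{pp}+\chi_{\theta\theta}+\chi\leq0$. Then
$$
\int_\Sigma\bigl(\omega\xi_p^2+\xi_\theta^2-\xi^2\bigr)\geq0\quad{\it for\ all}\ \xi\in H^1(\Sigma)\ {\it with}\ \int_\Sigma\xi=0.
$$
\end{Lem}
\begin{proof}
Otherwise there are $\nu\in\,]0,1[$ and $\xi\neq0$ such that
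$$
\int_\Sigma(\omega\xi_p\varphi_p+\xi_\theta\varphi_\theta)=\nu\int_\Sigma\xi\varphi\quad{\rm for\ all}\ \varphi\in H^1(\Sigma).
$$
Let $w(\theta,p)=\int_{q_0}^p\xi(\theta,q)\,dq$. Taking $\varphi=\varphi(\theta)$ gives $w_{\theta\theta}+\nu w=0$ on the circle $p=q_1$, so $w$ vanishes there. Taking $\varphi=\int_p^{q_1}\eta\,dq$, with $\eta$ smooth, gives
$$
\omega w_{pp}+w_{\theta\theta}+\nu w=0.
$$
Since $w_p=\xi\in H^1$, it follows that $w\in H^2(\Sigma)$. The quotient $w/\chi$ vanishes on $\partial\Sigma$. It solves a uniformly elliptic equation with bounded coefficients, whose coefficient of order zero is $(\omega\chi_{pp}+\chi_{\theta\theta}+\nu\chi)/\chi<0$. In dimension two the maximum principle holds for such $H^2$ solutions \cite[Theorem~9.6]{GT}. So $w=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm Theorem~\ref{index}}]
Let $\chi=\sigma-p\sigma_p$, the derivative of $\sigma^\kappa$ at $\kappa=1$. It is locally $W^{2,\infty}$ in the open cylinder, and $\chi_p=-\Lambda_p(U,p)$. In $\D$, by (\ref{der}) and (\ref{sig}),
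$$
\chi_{pp}=-\Lambda_{pp}-p\rho^{-3}U_p,\qquad\chi_{\theta\theta}+\chi=-\Lambda+p\rho\,U_p.
$$
The terms in $U_p$ cancel in the combination
\begin{equation}\label{super}
\rho^4\chi_{pp}+\chi_{\theta\theta}+\chi=-D<0.
\end{equation}
For $p<P_b(\theta)$ we have $\chi_{pp}=-\Lambda_{pp}(0,p)<0$.

Define on $\D$ the positive continuous function
$$
\eta=\min\Bigl\{\frac{\rho^4}{2},\,\frac{D}{1+2|\chi_{pp}|}\Bigr\}.
$$
Let $p_0<q_0<q_1<p_1$. On $\Sigma\cap\D$ the functions $\rho$ and $D$ are bounded away from zero. Put $\omega=\rho^4-\eta$ there, and let $\omega$ be a large constant on $\Sigma\setminus\D$. By (\ref{super}), $\omega\chi_{pp}+\chi_{\theta\theta}+\chi\leq-\eps$ on $\Sigma$, for some $\eps>0$. Now use Proposition~\ref{sweep}(1) with $\tu=u$, divide by $\kappa-1$ and let $\kappa\searrow1$. We obtain $\ell\in\lin$ with $\chi\geq\ell$ on $\Sigma$. So Lemma~\ref{wirt} applies, with the supersolution $\chi-\ell+\eps$.

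Let $Q(\psi)=\int_\Omega(|\nabla\psi|^2-g'(u)\psi^2)$. For $\psi\in C_c^\infty(\Omega\setminus\{x_0\})$, regard $\xi=\psi/\rho$ as a function on $\D$, and extend it by zero. The components of $\nabla u$ solve the linearized equation, so $\Delta\rho+g'(u)\rho=\rho|\nabla\theta|^2$. Integrating by parts and using (\ref{cr}),
\begin{equation}\label{Q}
Q(\psi)=\int_\Omega\rho^2\bigl(|\nabla\xi|^2-|\nabla\theta|^2\xi^2\bigr)dx=\int_\D\bigl(\rho^4\xi_p^2+\xi_\theta^2-\xi^2\bigr)d\theta\,dp.
\end{equation}
Choosing $\Sigma$ to contain the support of $\xi$, we conclude that
\begin{equation}\label{gap}
\int_\D\xi=0\quad\Longrightarrow\quad Q(\psi)\geq\int_\D\eta\,\xi_p^2.
\end{equation}

Suppose $\mu_2(u)\leq0$. The space $C_c^\infty(\Omega\setminus\{x_0\})$ is dense in $H^1_0(\Omega)$. Approximate the first two eigenfunctions by functions in this space, and take normalized linear combinations with $\int_\D\xi=0$. A subsequence converges to a nonzero combination $\psi$ of the two eigenfunctions. By (\ref{gap}) and Fatou's lemma,
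$$
0\geq Q(\psi)\geq\int_\D\eta\,\xi_p^2.
$$
Hence $\mu_2(u)=0$, $\psi$ solves the linearized equation, and $\xi$ depends only on $\theta$. By (\ref{Q}), $\xi''+\xi=0$, so $\psi=e\cdot\nabla u$ for some vector $e\neq0$. As $\psi$ vanishes on $\partial\Omega$, we get $\rho_b\equiv0$.
\end{proof}

\section{Ordering of unimodal solutions}\label{sorder}

Throughout this section $u\neq\tu$ are unimodal solutions and $\psi=u-\tu$. Then $-\Delta\psi=V\psi$, where $V$ lies strictly between $g'(u)$ and $g'(\tu)$ wherever $\psi\neq0$.

The restriction of $\psi$ to a component of $\{\psi>0\}$ makes the quadratic form at $\tu$ negative. So Theorem~\ref{index} implies that $\{\psi>0\}$ is connected or empty. The same holds for $\{\psi<0\}$. By the Jordan curve theorem, $\rho_b-\tilde\rho_b$ cannot have alternating signs at four cyclically ordered points. Hence $\T$ splits into two arcs, one possibly empty, with $\rho_b\leq\tilde\rho_b$ on one and $\rho_b\geq\tilde\rho_b$ on the other. We name the solutions so that the first arc has length at most $\pi$. At $p=p_0$,
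\begin{equation}\label{neu}
\delta_{\theta\theta}+\delta=\textstyle\frac12(\rho_b^2-\tilde\rho_b^2)R,\qquad\delta_p=0.
\end{equation}
The second identity holds because both solutions have the same domain. Lemma~\ref{two} gives $\delta(\cdot,p_0)\succeq0$. So Proposition~\ref{sweep} applies, and $p_1>\tp_1$.

\begin{Lem}[One translation serves all levels]\label{oneA}
There is $A\in\R^2$ such that $\delta>A\cdot n$ on $\T\times[p_0,\tp_1]$.
\end{Lem}
\begin{proof}
Let
$$
K_0=\{A:A\cdot n\leq\delta(\cdot,p_0)\},\qquad K_1=\{A:A\cdot n<\delta(\cdot,\tp_1)\}.
$$
The first set is compact and nonempty. The second is open, and nonempty by Lemma~\ref{bottom}. Let $A_1\in K_1$, and let $A_0$ be the point of $K_0$ nearest to $A_1$.

For any $A\in K_1$, apply Proposition~\ref{sweep}(2) to the element of $\lin$ with boundary values $A_0\cdot n$ and $A\cdot n$. By (\ref{neu}), we get $(A-A_0)\cdot n\leq0$ at each angle where $\delta(\theta,p_0)=A_0\cdot n$. As $K_1$ is open, the inequality is strict for $A=A_1$. So $A_0+s(A_1-A_0)\in K_0$ for small $s>0$, and therefore $A_0=A_1$.

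Thus $K_1\subset K_0$, and Proposition~\ref{sweep}(2) gives $\delta\geq A\cdot n$ for all $A\in K_1$. This inequality is again strict because $K_1$ is open.
\end{proof}

\begin{Lem}[No tangencies]\label{tang}
There are no $x,\tilde x\in\Omega$ with $u(x)=\tu(\tilde x)$ and $\nabla u(x)=\nabla\tu(\tilde x)$. Moreover, $\rho_b\geq\tilde\rho_b$.
\end{Lem}
\begin{proof}
By (\ref{eqU}), $v=U-\tilde U$ solves a linear elliptic equation with smooth coefficients in ${\cal O}=\D\cap\tilde\D$. It is negative near $p=\tp_1$, where $\tilde U$ approaches $M(\tp_1)$. Every component of ${\cal O}$ reaches that circle, so $v$ vanishes identically on none of them. We show that the zero set $\Gamma$ of $v$ in ${\cal O}$ is empty.

With $A$ as in Lemma~\ref{oneA}, let
$$
\Theta=\det\bigl(Z-\tilde Z-A,\ X-\tilde X\bigr).
$$
Follow the regular arcs of $\Gamma$ with velocity $(\dot\theta,\dot p)=(v_p,-v_\theta)$. By (\ref{dZ}) and (\ref{dX}),
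$$
\dot Z-\dot{\tilde Z}=-(X-\tilde X)\,\dot p,\qquad\dot X-\dot{\tilde X}=\bigl(\rho\,v_p^2+\rho^{-3}v_\theta^2\bigr)\tau.
$$
Hence
$$
\dot\Theta=(\delta-A\cdot n)\bigl(\rho\,v_p^2+\rho^{-3}v_\theta^2\bigr)>0.
$$
Because the sign of $v$ alternates around each point of $\Gamma$, some arc arrives at the point and some arc leaves it. So $\Theta|_\Gamma$ has no local maximum or minimum. At a point of $\bar\Gamma\setminus\Gamma$ we have $U=\tilde U=0$, so $X=\tilde X=\gamma(\theta)$ and $\Theta=0$. Since $\bar\Gamma$ is compact, $\Gamma$ must be empty.

A pair $x,\tilde x$ as in the statement would give a point of $\Gamma$ if the gradients were nonzero, and $p_1=\tp_1$ if they were zero. If $P_b(\theta)<\tilde P_b(\theta)$, then $v(\theta,\cdot)$ would change sign between $\tilde P_b(\theta)$ and $\tp_1$.
\end{proof}

\begin{proof}[Proof of {\rm Theorem~\ref{order}}]
We show that ${\cal N}=\{\psi<0\}$ is empty. Suppose it is not.

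By Lemma~\ref{tang} and uniqueness for the Cauchy problem, $\rho_b>\tilde\rho_b$ on a dense set. Any two of the corresponding boundary points can be joined by an arc in $\{\psi>0\}$. As ${\cal N}$ is connected, $\bar{\cal N}$ meets $\partial\Omega$ in at most one point $x_*$. Let $e$ be the interior normal at $x_*$, or any unit vector if there is no such point. For $s>0$, let
$$
\psi_s=u-\tu(\cdot-se)\quad{\rm on}\quad\Omega_s=\Omega\cap(\Omega+se).
$$
By Lemma~\ref{tang}, zero is a regular value of $\psi_s$. So the set ${\cal I}$ of those $s>0$ for which $\{\psi_s=0\}$ contains a closed curve in $\Omega_s$ is open. It is also bounded. We reach a contradiction by showing that it is nonempty and closed in $]0,\infty[$.

Let ${\cal U}$ be a small neighborhood of $\bar{\cal N}$, and let $s$ be small. Near $x_*$ we have $e\cdot\nabla\tu>0$ in $\Omega$. So in that region $\psi_s>\psi$, and $\psi_s=u>0$ on $\partial\Omega_s$. Away from $x_*$, the function $\psi$ has a positive lower bound on $\partial{\cal U}$, by the strong maximum principle. Thus $\psi_s>0$ on the boundary of ${\cal U}\cap\Omega_s$, while $\psi_s$ takes negative values inside. Hence $s\in{\cal I}$.

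Now let $s_j\in{\cal I}$ converge to $s>0$, and let $\Gamma_j$ be corresponding closed curves. If they remain in a compact subset of $\Omega_s$, the Implicit Function Theorem gives $s\in{\cal I}$. Otherwise, along a subsequence, they approach a point $z$ where $u(z)=\tu(z-se)=0$. This point lies on both $\partial\Omega$ and $\partial\Omega+se$. The two exterior normals $n_1$ and $n_2$ at $z$ are different, by strict convexity. Let $d=n_2-n_1$. Since $\theta$ and $\tilde\theta$ are continuous up to the boundary,
$$
d\cdot\nabla\psi_{s_j}=-\rho\,n\cdot d+\tilde\rho\,\tilde n\cdot d>0
$$
at the points of $\Omega_{s_j}$ near $z$, for large $j$. Let $\nu$ be a unit vector orthogonal to $d$, with $\nu\cdot n_1\geq0$. Then $z$ is the only maximum point of $x\cdot\nu$ on $\bar\Omega\cap(\bar\Omega+se)$. So the maximum points of $x\cdot\nu$ on $\Gamma_j$ converge to $z$. At these points $d$ is tangent to $\Gamma_j$, and $d\cdot\nabla\psi_{s_j}=0$. This is impossible, so ${\cal I}$ is closed.

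We have proved that $\psi\geq0$. Hence $\psi>0$, and the first eigenvalue of $-\Delta-V$ is zero. As $g'(u)<V<g'(\tu)$, we get $\mu_1(u)>0>\mu_1(\tu)$. By Theorem~\ref{index}, $\tu$ has Morse index one. Exactly one of any two unimodal solutions is therefore stable, so there cannot be three.
\end{proof}

\section{Critical points and the count of positive solutions}\label{slast}

\begin{proof}[Proof of {\rm Proposition~\ref{uni}}, first assertion]
We use the usual continuity method for log-concavity. For $(c,u)\in{\cal C}$, the function $v=-\log u$ solves
$$
\Delta v=b(v,\nabla v):=|\nabla v|^2+a-e^vf(e^{-v})-ce^v.
$$
By {\bf (ii)}, $f(t)/t=\int_0^1f'(st)\,ds$ is increasing and convex. So $b$ is concave in $v$. When $c=0$ it is also increasing in $v$, and Korevaar's concavity maximum principle \cite{K} shows that $v$ is convex. Convexity of $v$ is a closed condition on ${\cal C}$.

Suppose $v$ is convex. Then $b>0$. Indeed, at a zero of $b$ we would have $D^2v=0$ and $u\leq\alpha$. So $b_v=g(u)/u-g'(u)<0$ there, and minimality of $b$ gives $\nabla v=0$. But then $u=\max u>\alpha$. The constant rank theorem \cite{KL} states that a convex solution has a Hessian of constant rank if $b>0$ and $1/b$ is convex in $v$, which is the case here. Now
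$$
u^3\det D^2v=u\det D^2u-D^2u(J\nabla u,J\nabla u)
$$
extends continuously to $\bar\Omega$, with boundary values $\rho_b^3/R>0$. So this function is positive on $\bar\Omega$, and it remains positive under small $C^2$ perturbations of $u$. Hence $D^2v$ is positive definite all along ${\cal C}$, and $u$ has one critical point.
\end{proof}

\begin{proof}[Proof of {\rm Proposition~\ref{uni}}, second assertion]
Let the axis of symmetry be $\{x_2=0\}$, let $\Omega^+=\Omega\cap\{x_2>0\}$, and write $u_i=\partial u/\partial x_i$. By the moving plane theorem \cite[Theorem~1.3]{BN}, a positive solution is even in $x_2$ and satisfies $u_2<0$ in $\Omega^+$. By (\ref{W}), the second component $W_2$ of $W$ is constant on the axis. We take this constant to be zero. Also $\Delta W_2=2g(u)u_2$.

For $p\geq p_0$, a critical point of $W_2-px_2$ in $\Omega^+$ satisfies $u_1=0$ and $G(u)-p=\frac12u_2^2>0$. Then $u>\alpha$ and $\Delta W_2<0$. So
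\begin{equation}\label{nomin}
W_2-px_2\ \ {\rm has\ no\ local\ minimum\ in}\ \Omega^+.
\end{equation}
Along $\partial\Omega$ we have $d(W_2-p_0x_2)=\frac12\rho_b^2R\cos\theta\,d\theta$. Thus $W_2-p_0x_2$ is nonnegative on $\partial\Omega^+$, and hence in $\Omega^+$. Its derivative in $x_2$ on the axis is $P-p_0$. So $P\geq p_0$ and $u=M(P)$ at every critical point of $u$.

Extend $S(t,p)$ by zero for $t>M(p)$, and let $\Phi^p=W_2-px_2+S(u,p)$. We claim that, for $p_0\leq p<p_\infty$,
\begin{equation}\label{Phi}
\Phi^p\geq0\quad{\rm on}\ \Omega^+\cap\{P>p\}.
\end{equation}
By continuity and Sard's theorem, we may assume that $p>p_0$ is a regular value of $P$ and of $P_b$. Then $K=\{x\in\bar\Omega:P\geq p\}$ is bounded by finitely many piecewise $C^1$ closed curves, on which $\nabla u\neq0$. Orient them with $K$ on the left. By (\ref{cr}) and {\bf (a)}, $\theta$ is strictly increasing along them. By (\ref{dZ}) and (\ref{dZb}), $dZ_2$ is a positive multiple of $\cos\theta\,d\theta$.

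Start at a point of $\partial K$ above the axis, where $0<\theta<\pi$. Go backward to $\theta=0$ if $\theta\leq\pi/2$, and forward to $\theta=\pi$ otherwise. On the way $Z_2$ decreases, and we end on the axis, where $Z_2=0$. So $\Phi^p\geq Z_2\geq0$ at the starting point. Also $\Phi^p\geq0$ on the axis.

It remains to exclude a local minimum of $\Phi^p$ in $\Omega^+\cap\{P>p\}$. Where $u>M(p)$, this is (\ref{nomin}). Where $u\leq M(p)$, we have
\begin{equation}\label{grad}
\nabla\Phi^p=\Bigl(-u_1(u_2+r),\ \textstyle\frac12u_1^2-\frac12(u_2+r)^2\Bigr),\qquad r=r(u,p).
\end{equation}
This vanishes only if $\nabla u=(0,-r)$, which implies $P=p$. So (\ref{Phi}) holds.

Suppose now that $u_{11}\geq0$ at a critical point $\bar x$, and let $p=P(\bar x)$. The function $u_1$ solves the linearized equation and is even in $x_2$. In a complex coordinate centered at $\bar x$, its leading term is $C\,{\rm Re}\,z^k$, with $C>0$ if $k=1$. So $k$ arcs of $\{u_1=0\}$ leave $\bar x$ into $\Omega^+$, transversally to the axis, and the sign of $u_{11}$ alternates from one to the next. On at least one of them $u_{11}>0$. Along that arc,
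$$
\frac{du}{dx_2}=u_2<0,\qquad\frac{dP}{dx_2}=-\frac{u_2|\nabla u_1|^2}{u_{11}}>0.
$$
Thus $u<M(p)$ and $P>p$ on the arc, and (\ref{grad}) gives $d\Phi^p/dx_2=-\frac12(u_2+r)^2<0$. Since $\Phi^p(\bar x)=0$, this contradicts (\ref{Phi}).

All critical points lie on the axis and satisfy $u_{11}<0$. So there is only one.
\end{proof}

\begin{proof}[Proof of {\rm Theorem~\ref{main}}]
By Proposition~\ref{uni}, Theorems~\ref{index} and \ref{order} apply to all positive solutions. In particular there are at most two, and at most one is stable.

Let $c_+$ be the supremum of the values of $c$ for which a positive solution exists. It is positive by the Implicit Function Theorem at $u_\dagger$, and it is at most $\max_{t\geq0}(at-f(t))$. Let $0<c<c_+$, and take a positive solution $u'$ for some $c'>c$. At level $c$, the function $u'$ is a subsolution and the constant $\beta>u'$ is a supersolution. So there is a solution $u^*(c)\geq u'$. By the concavity of $g$,
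$$
\bigl(-\Delta-g'(u^*(c))\bigr)\bigl(u^*(c)-u'\bigr)\geq c'-c>0.
$$
Hence $u^*(c)$ is stable. This proves the first two items, and the third follows from Theorems~\ref{index} and \ref{order}.

Finally, let $a>\lambda_2$ and suppose that $u^\sharp(c_j)$ exists for a sequence $c_j\searrow0$. These functions are uniformly bounded. By elliptic estimates, a subsequence converges in $C^1(\bar\Omega)$ to a nonnegative solution $u$ with $c=0$ and $\mu_1(u)\leq0\leq\mu_2(u)$. Either $u=u_\dagger$ or $u=0$. But $\mu_1(u_\dagger)>0$ and $\mu_2(0)=\lambda_2-a<0$, so both cases are impossible.
\end{proof}

\end{document}
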